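# A PRIORI ESTIMATES AND THE EXACT BIFURCATION POINT FOR ELLIPTIC EQUATIONS WITH A DEGENERATE QUADRATIC HAMILTONIAN

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Dirichlet problem
$$-\Delta u=\langle M(x)\nabla u,\nabla u\rangle+\lambda c(x)u+h(x),$$
where $c,h\ge0$ and the matrix $M$ is only nonnegative. It may be singular at every point.

For arbitrary bounded measurable $M$ we define a number $\lambda_*\ge0$ in terms of the superharmonic functions $w$ with $M\nabla w=0$. Solutions are unique for $\lambda<\lambda_*$, and nonnegative solutions are bounded in a weighted $L^1$ space as long as $\lambda$ stays away from $\lambda_*$.

We then prove uniform a priori estimates away from $\lambda_*$. They hold for every $M$ if $n\le2$ and for every smooth $M$ if $n=3$. In all dimensions they hold under a Lie rank condition, which covers constant matrices of any rank and sub-Riemannian Hamiltonians of step two. In these cases the solutions bifurcate from infinity at $\lambda_*$ and nowhere else, and $\lambda_*$ is the exact threshold between uniqueness and multiplicity. For a constant singular matrix, a convex domain and $c\equiv1$, the threshold is the first Dirichlet eigenvalue of the projection of the domain on $\ker M$.

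**Keywords:** Elliptic equation, critical growth in the gradient, degenerate Hamiltonian, a priori estimates, bifurcation from infinity, first integrals, Hörmander vector fields

## 1. Introduction and main results.

This paper deals with the problem
$$-\Delta u=H(x,\nabla u)+\lambda c(x)u+h(x)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\tag{$P_\lambda$}$$
where $H(x,\xi)=\langle M(x)\xi,\xi\rangle$, $\lambda\ge0$, and $\Omega\subset\mathbb R^n$ is a bounded domain of class $C^2$. Our standing assumption is
$$M=M^T\in L^\infty(\Omega),\ M\ge0;\qquad c\in L^\infty(\Omega),\ c\gneq0;\qquad h\in L^r(\Omega),\ h\ge0,\ n<r<\infty.\tag{1.1}$$
Solutions are taken in $W^{2,r}(\Omega)\cap H^1_0(\Omega)\subset C^1(\overline\Omega)$. When $M=\mu(x)I$, this class contains all bounded weak solutions [7]. We put
$$\Sigma=\{(\lambda,u)\in[0,\infty)\times C(\overline\Omega):\ u\ge0\text{ solves }(P_\lambda)\}.$$
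We write $\gamma_1$ and $\varphi_1>0$ for the principal Dirichlet eigenvalue and eigenfunction of $-\Delta\varphi=\gamma c\varphi$.

The case where $M$ is uniformly positive definite is well understood. Nonnegative solutions are then uniformly bounded for $\lambda\ge\varepsilon>0$. If $h\not\equiv0$ and $(P_0)$ is solvable, a continuum of solutions bifurcates from infinity at $\lambda=0$, and there are two solutions for small $\lambda>0$. For scalar coefficients this is due to Arcoya, De Coster, Jeanjean and Tanaka [1], after work of Jeanjean and Sirakov [10]; see also [7]. Positive definite matrices and more general operators are treated in [15, 16].

Souplet [19] began the study of degenerate coefficients, for $M=\mu(x)I$ with $\mu\ge0$. Assuming that $\mu$ and $c$ are bounded below on a common ball, he recovered this picture for $n\le2$, and for $3\le n\le5$ under further conditions. He also gave an example with disjoint supports in which solutions blow up as $\lambda\to\pi^2/4$. De Coster, Fernández and Jeanjean [6] obtained estimates in all dimensions, allowing changes of sign, provided $\mu\ge\mu_1>0$ near the support of $c^+$.

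Two questions remain after these works. First, where does bifurcation from infinity occur when it does not occur at $0$? Second, what happens when $M$ is singular everywhere, as for $H=u_{x_1}^2$ or for a sub-Riemannian Hamiltonian? This is the usual situation in stochastic control when there are fewer controls than state variables. No exponential of $u$ is then a better supersolution than $u$ itself, and we know of no earlier a priori estimate for $(P_\lambda)$ in this case.

For $\lambda\ge0$, let $\mathcal W_\lambda$ be the set of $w\in W^{1,1}_{loc}(\Omega)$ such that
$$w\gneq0,\qquad M\nabla w=0\ \text{ a.e.},\qquad-\Delta w\ge\lambda cw\ \text{ in }\mathcal D'(\Omega).$$
No boundary condition is imposed. Since $1\in\mathcal W_0$, we may define
$$\lambda_*=\sup\{\lambda\ge0:\ \mathcal W_\lambda\ne\emptyset\}.\tag{1.2}$$
This number does not depend on $h$. Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $\|u\|_{p,\delta}=(\int_\Omega|u|^p\delta)^{1/p}$. Our first result needs no structure at all.

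**Theorem 1.** *Assume (1.1).*

(i) *We have $0\le\lambda_*\le\gamma_1$, and $\lambda_*=\gamma_1$ if and only if $M\nabla\varphi_1=0$ a.e.*

(ii) *For $0\le\lambda<\lambda_*$, problem $(P_\lambda)$ has at most one solution.*

(iii) *If $(\lambda_j,u_j)\in\Sigma$ and $\|u_j\|_{1,\delta}\to\infty$, then $\lambda_j\to\lambda_*$.*

Existence results require bounds in $L^\infty$. To state them, call a family $X_1,\dots,X_N$ of $C^\infty$ vector fields on $\mathbb R^n$ *subordinate* if
$$\sum_i(X_i(x)\cdot\xi)^2\le H(x,\xi)\qquad\text{for a.e. }x\in\Omega\text{ and all }\xi.\tag{1.3}$$
For such a family, $\operatorname{rk}(x)$ is the dimension of the space spanned at $x$ by the $X_i$ and their iterated brackets. We let $\Gamma$ be the compact set of points of $\partial\Omega$ at which all the $X_i$ and all the $[X_i,X_j]$ are tangent to $\partial\Omega$. We consider four alternative hypotheses, in which $\operatorname{Supp}$ denotes the essential support.

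**(H1)** $n\le2$.

**(H2)** $n=3$ and $M\in C^\infty(\overline\Omega)$.

**(H3)** There is a subordinate family such that $\operatorname{rk}\ge n-3$ on $\operatorname{Supp}(c)$ and $\Gamma\cap\operatorname{Supp}(c)=\emptyset$.

**(H4)** There are a subordinate family and a $C^2$ submersion $\Pi$ from a neighborhood of $\overline\Omega$ to $\mathbb R^m$, $m\ge1$, such that
$$M\nabla\Pi_j=0\ \text{ a.e. }(1\le j\le m),\qquad\operatorname{rk}\ge n-m-3\ \text{ on }\overline\Omega,\qquad|\Pi(\Gamma)|=0.$$

In (H1), (H3) and (H4), the matrix $M$ itself is merely measurable. Our main result is the following.

**Theorem 2.** *Assume (1.1) and one of (H1)–(H4). For each $\varepsilon>0$ there is $C>0$ such that $\|u\|_\infty\le C$ for all $(\lambda,u)\in\Sigma$ with $|\lambda-\lambda_*|\ge\varepsilon$.*

The value $\lambda_*$ must be excluded, and it governs the whole bifurcation diagram.

**Theorem 3.** *Assume (1.1) and one of (H1)–(H4).*

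(i) *Let $h\not\equiv0$ and suppose that $(P_0)$ has a solution $u_0$. The component of $\Sigma$ containing $(0,u_0)$ is unbounded, and it bifurcates from infinity exactly at $\lambda=\lambda_*$. There is $\bar\lambda\in[\lambda_*,\gamma_1]$, $\bar\lambda>0$, such that $(P_\lambda)$ has*

- *exactly one solution if $0\le\lambda<\lambda_*$,*
- *at least two positive solutions if $\lambda_*<\lambda<\bar\lambda$,*
- *no nonnegative solution if $\lambda>\bar\lambda$.*

*Moreover, $(P_0)$ is solvable when $\|h\|_r$ is small, and $\bar\lambda\to\gamma_1$ as $\|h\|_r\to0$.*

(ii) *Let $h\equiv0$. Then $(P_\lambda)$ has a positive solution for every $\lambda\in(\lambda_*,\gamma_1)$, and none for $\lambda\notin[\lambda_*,\gamma_1]$.*

In the two model cases the hypotheses can be checked, and $\lambda_*$ computed, in every dimension.

**Theorem 4.** *Assume (1.1).*

(i) *Let $\partial\Omega$ be $C^\infty$ and $C^{-1}M_0\le M\le CM_0$, where $M_0\ge0$ is a constant singular matrix. Then (H4) holds, $\lambda_*>0$, and $(P_0)$ is solvable for every bounded $h\ge0$. If in addition $\Omega$ is convex and $c\equiv1$, then $\lambda_*$ is the first Dirichlet eigenvalue of the Laplacian in the orthogonal projection of $\Omega$ on $\ker M_0$.*

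(ii) *Suppose that a subordinate family satisfies Hörmander's condition $\operatorname{rk}=n$ on $\overline\Omega$. Then $\lambda_*=0$. Hypothesis (H3) holds in every domain if the family has step at most two. It holds for any step if $c$ vanishes near $\partial\Omega$.*

**Remarks 1.1.** (a) Let $M=\mu(x)I$. If $\mu$ and $c$ are positive on a common ball, every $w\in\mathcal W_\lambda$ is a positive constant there, so $\lambda_*=0$.

The example of [19] is $\Omega=(0,3)$, $\mu=\chi_{(1,2)}$, $c=\chi_{(2,3)}$. There each $w\in\mathcal W_\lambda$ is concave and is constant on $(1,2)$. Sturm comparison on $(2,3)$ gives $\lambda\le\pi^2/4$, and equality is attained by $w=\cos(\frac\pi2(x-2)^+)$. Thus $\lambda_*=\pi^2/4$, which explains the value found in [19].

In the setting of Theorem 3(i), bounds for $\lambda$ away from $0$ hold if and only if $\lambda_*=0$. The supports need not meet for this. For instance, $\lambda_*=0$ if $\Omega=(0,5)$, $\mu=\chi_{(1,2)\cup(3,4)}$ and $c=\chi_{(2,3)}$.

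(b) The sign of $M$ is essential. Let $M$ be a constant indefinite matrix and let $h$ be bounded. Choose $e$ with $H(e)<0$ and an affine function $\psi\ge1$ with gradient $e$. If $t=\max u/\psi>0$, Bony's maximum principle at the contact point gives $0\le t^2H(e)+C(1+t)$. Hence $u$ is bounded above, and likewise below. There is then no bifurcation from infinity at any $\lambda$.

(c) We do not determine whether Theorem 2 holds for every smooth $M$ when $n\ge4$, nor whether the conditions on $\Gamma$ can be dropped.

We now describe the proofs. Definition (1.2) follows the characterization of principal eigenvalues by supersolutions in [3]. Nonlinear eigenvalues of this kind go back to Lions [13], and first integrals are known to govern eigenvalue problems with a large incompressible drift [2]. As in [19], we start from weighted $L^1$ bounds and the quantitative Hopf lemma of Brezis and Cabré [4].

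The main difficulty is to exclude concentration. As in Sirakov's method [18, 15], we combine an estimate for subsolutions with an estimate for supersolutions. If $S=\max u$, the first shows that $u$ is of order $S$ on a ball of radius about $S^{-1/2}$. In high dimensions this ball is too small to be detected by an integral bound.

The second estimate (Lemma 3) is the new tool. It carries the ball over a fixed distance along the fields $X_i$, and loses only a constant factor in the mean of $u$. In the directions transverse to the fibers of $\Pi$ no such motion is possible. There we produce many balls at once, by a discrete version of the sliding paraboloid argument of Cabré [5] and Savin [17]. Together the balls fill a neighborhood of a set of dimension at least $n-3$, and its capacity is large enough to conclude.

## 2. Proofs of a priori estimates.

Below, $C$ denotes positive constants independent of $(\lambda,u)\in\Sigma$. For such a pair we set $f=-\Delta u\ge H(x,\nabla u)\ge0$. Testing with $\varphi_1$ gives
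$$(\gamma_1-\lambda)\int_\Omega cu\varphi_1=\int_\Omega(H(x,\nabla u)+h)\varphi_1.\tag{2.1}$$
Hence $\lambda\le\gamma_1$ unless $u\equiv0$. We use the known estimates
$$C^{-1}\|f\|_{1,\delta}\le\|u\|_{1,\delta}\le C\|f\|_{1,\delta},\qquad u\ge C^{-1}\|f\|_{1,\delta}\,\delta,\tag{2.2}$$
$$\|u\|_{p,\delta}\le C(p)\|f\|_{1,\delta}\qquad\text{for }p\ge1,\ p(n-1)<n+1.\tag{2.3}$$
The first follows by testing with the first Dirichlet eigenfunction. The other two are in [4] and [8]. We also recall that a superharmonic function $w\gneq0$ satisfies $w\ge\kappa\delta$ for some $\kappa>0$.

### 2.1. Reduction to a weighted $L^1$ estimate.

Theorem 2 follows at once from Theorem 1(iii) and the next proposition.

**Proposition 1.** *Under the assumptions of Theorem 2, there are $C,\beta>0$ such that*
$$\|u\|_\infty\le C(1+\|u\|_{1,\delta})^\beta\qquad\text{for all }(\lambda,u)\in\Sigma.$$

We prove Theorem 1 in Section 2.2 and Proposition 1 in Sections 2.3–2.5.

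### 2.2. Weighted $L^1$ estimates and proof of Theorem 1.

**Lemma 1.** *Let $0\le\lambda<\lambda_*$ and $b=Ma$ with $a\in L^\infty(\Omega;\mathbb R^n)$. If $v\in W^{2,r}(\Omega)\cap H^1_0(\Omega)$ satisfies $-\Delta v-b\cdot\nabla v\le\lambda cv^+$, then $v\le0$.*

*Proof.* Take $\lambda'>\lambda$ and $w\in\mathcal W_{\lambda'}$. Since $w\ge\kappa\delta$, there is a least $t\ge0$ with $v\le tw$. Put $s=\lambda t/\lambda'$ and $z=v-sw$. We have $b\cdot\nabla w=a\cdot M\nabla w=0$, so
$$-\Delta z-b\cdot\nabla z\le\lambda c(v^+-tw)\le0\quad\text{in }\mathcal D'(\Omega).$$

For $\varepsilon>0$, the function $z_\varepsilon=(z-\varepsilon)^+$ has compact support in $\Omega$, because $z\le v$. It does not change if $w$ is replaced by $\min(w,K)$ with $K$ large. Bounded superharmonic functions belong to $H^1_{loc}$, so $z_\varepsilon\in H^1_0(\Omega)$.

By Kato's inequality, $-\Delta z_\varepsilon-b\cdot\nabla z_\varepsilon\le0$. The weak maximum principle [9, Theorem 8.1] gives $z_\varepsilon=0$. Thus $v\le sw$, so $t\le\lambda t/\lambda'$ and $t=0$. ∎

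*Proof of Theorem 1.* We use a standard compactness property. A sequence of nonnegative superharmonic functions whose integrals over a fixed ball are bounded is bounded in $W^{1,p}_{loc}(\Omega)$ for some $p>1$. A subsequence then converges weakly in this space and strongly in $L^1_{loc}$.

(i) Lemma 1 with $b=0$ and $v=\varphi_1$ shows that $\lambda_*\le\gamma_1$. If $M\nabla\varphi_1=0$, then $\varphi_1\in\mathcal W_{\gamma_1}$.

Conversely, let $\lambda_*=\gamma_1$. By normalization and compactness there is $w\in\mathcal W_{\gamma_1}$. Let $t>0$ be maximal with $w\ge t\varphi_1$. The function $w-t\varphi_1$ is nonnegative and superharmonic. If it were nonzero, it would dominate a positive multiple of $\delta$, contradicting the maximality of $t$. Hence $w=t\varphi_1$ and $M\nabla\varphi_1=0$.

(ii) For any $u,\tilde u\in C^1(\overline\Omega)$,
$$H(x,\nabla u)-H(x,\nabla\tilde u)=b\cdot\nabla(u-\tilde u),\qquad b=M(\nabla u+\nabla\tilde u).\tag{2.4}$$
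If $u$ and $\tilde u$ are two solutions, Lemma 1 therefore applies to $\pm(u-\tilde u)$.

(iii) We may assume that $\lambda_j\to\lambda\le\gamma_1$. Let $s_j=\|u_j\|_{1,\delta}$ and $w_j=u_j/s_j$. By (2.2) and compactness, a subsequence of $w_j$ converges to some $w\ge\delta/C$, and $-\Delta w\ge\lambda cw$. Moreover
$$\int_\Omega H(x,\nabla w_j)\,\delta\le s_j^{-2}\|\Delta u_j\|_{1,\delta}\le C/s_j\to0.$$
Hence $M\nabla w=0$, so $w\in\mathcal W_\lambda$ and $\lambda\le\lambda_*$.

For the opposite inequality, fix one element $(\tilde\lambda,\tilde u)$ of $\Sigma$. By (2.2), $\tilde u\le C\delta\le\varepsilon_ju_j$ with $\varepsilon_j\to0$. For large $j$, the function $v_j=u_j-\tilde u$ is positive, and (2.4) gives
$$-\Delta v_j-b_j\cdot\nabla v_j\le\lambda_jcu_j\le\frac{\lambda_j}{1-\varepsilon_j}\,cv_j,\qquad b_j=M(\nabla u_j+\nabla\tilde u).$$
Lemma 1 forces $\lambda_j/(1-\varepsilon_j)\ge\lambda_*$. ∎

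### 2.3. Two local estimates.

From now on $(\lambda,u)\in\Sigma$ and $S=\|u\|_\infty$. In proving Proposition 1 we may assume that $S$ is as large as needed.

Let $\zeta_{z,\rho}$ be the multiple of $(1-|x-z|^2/\rho^2)_+^3$ with integral $1$. Fix $\theta\in(0,4^{-n})$, and call $E\subset B(z,\rho)$ *large* if $|E|\ge(1-\theta)|B(z,\rho)|$. We choose $\theta=\theta(n)$ so small that $\int_E\zeta_{z,\rho}\ge1/2$ for every large $E$. Let $R_0\le1$ be such that $\Omega$ has exterior tangent balls of radius $R_0$.

**Lemma 2.** *For each $A>0$ there is $\kappa_0>0$ with the following property. Let $\mu>2/S$ and $0<R\le R_0$ satisfy $\mu(SR^2+R)\le\kappa_0$. Let $v\in W^{2,r}(\Omega)$ and $z\in\Omega$ satisfy $v\le0$ on $\partial\Omega$, $v(z)=\max_{\overline\Omega}v\ge S/2$, and*
$$-\Delta v\le\mu|\nabla v|^2+AS+h\quad\text{in }\Omega\cap B(z,R).\tag{2.5}$$
*Then $\delta(z)\ge R/2$, and for every $\rho\le R$ the set*
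$$E_\rho=\{x\in\Omega\cap B(z,\rho):\ v(x)>v(z)-1/\mu\}$$
*is large in $B(z,\rho)$.*

*Proof.* The function $W=(e^{\mu(v-v(z))}-e^{-1})^+$ vanishes near $\partial\Omega$, since $\mu S>2$. Extend $W$ and $h$ by zero. By (2.5) and Kato's inequality, $-\Delta W\le\mu(AS+h)$ in $B(z,R)$. The mean value inequality gives
$$W(z)\le\frac1{|B(z,\rho)|}\int_{B(z,\rho)}W+C\mu\big(AS\rho^2+\|h\|_r\,\rho^{2-n/r}\big).$$
Here $0\le W\le W(z)=1-e^{-1}$, and $W=0$ on $B(z,\rho)\setminus E_\rho$. Since $2-n/r>1$, the set $E_\rho$ is large when $\kappa_0$ is small.

If $\delta(z)<R/2$, then $B(z,R)\setminus\Omega$ contains a ball of radius $R/4$. This is impossible, because $E_R$ is large and $\theta<4^{-n}$. ∎

Now consider a subordinate family. We may assume that the fields have compact support in $\mathbb R^n$. An *admissible path* is a curve $\gamma:[0,T]\to\mathbb R^n$, $T\le1$, made of finitely many integral arcs of the fields $\pm X_i$.

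Such a path is a trajectory of a time-dependent field $Y(t,\cdot)\in\{\pm X_i\}$. Let $\Phi_t$ be the flow of $Y$. By Gronwall's lemma, the derivatives of $\Phi_t^{\pm1}$ of orders one to three are bounded by a constant $L\ge1$. This constant does not depend on the path or on the number of arcs. Under (H1) we take $L=1$.

For $\rho\le1$, call $z\in\Omega$ a *$\rho$-thick point* if $\delta(z)\ge4L\rho$ and $u\ge S/4$ on a large subset of $B(z,\rho)$.

**Lemma 3.** *There is $\kappa_1>0$ with the following property. Let $z$ be $\rho$-thick. Let $\gamma$ be an admissible path in $\Omega$ starting from $z$, with $\delta(\gamma(t))\ge2L\rho$ for all $t$ and with duration $T\le\kappa_1\rho\sqrt S$. Then*
$$\int_{B(\gamma(T),L\rho)}u\ge C^{-1}\rho^nS.$$

*Proof.* Let $\zeta_t$ be the image of the probability density $\zeta_{z,\rho}$ under $\Phi_t$. It is of class $C^2$, is bounded by $C\rho^{-n}$, and is supported in $\overline B(\gamma(t),L\rho)\subset\Omega$. We claim that
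$$-\Delta\zeta_t\le C\rho^{-2}\zeta_t.\tag{2.6}$$
Write $\zeta_t=Jg_+^3$, where $g=1-|\Phi_t^{-1}(x)-z|^2/\rho^2$, $J>0$ and $|\nabla J|+|\Delta J|\le CJ$. On $\{g>0\}$ we have
$$\frac{1-g}{C\rho^2}\le|\nabla g|^2\le\frac C{\rho^2},\qquad|\Delta g|\le\frac C{\rho^2}.$$
Therefore
$$\Delta\zeta_t=J(6g|\nabla g|^2+3g^2\Delta g)+6g^2\nabla J\cdot\nabla g+g^3\Delta J\ge J\rho^{-2}\big(C^{-1}g(1-g)-Cg^2\big).$$
The last expression is nonnegative when $g$ is below a fixed $g_0>0$. It is at least $-Cg_0^{-1}J\rho^{-2}g^3$ when $g\ge g_0$. This proves (2.6).

Set $I(t)=\int u\zeta_t=\int u(\Phi_t(x))\zeta_{z,\rho}(x)\,dx$. By the Cauchy–Schwarz inequality, (1.3) and (2.6), for a.e. $t$,
$$I'(t)^2=\Big(\int(Y\cdot\nabla u)\zeta_t\Big)^2\le\int H(x,\nabla u)\zeta_t\le\int(-\Delta u)\zeta_t=\int u(-\Delta\zeta_t)\le C\rho^{-2}I(t).$$
Thus $\sqrt I$ is Lipschitz with constant $C_1/\rho$. Since $z$ is thick, $I(0)\ge S/8$. With $\kappa_1=1/(10C_1)$ we obtain $I(T)\ge S/16$, and the lemma follows from $\zeta_T\le C\rho^{-n}$. ∎

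We fix the scale as follows. Let $\mu_0=2\|M\|_\infty+1$. In each case below, (2.5) will hold with $\mu=\mu_0$ and a fixed $A$. We then set
$$R=\Big(\frac{\kappa_0}{2\mu_0S}\Big)^{1/2},\qquad\rho=\frac R{8L},\qquad T_0=\min(1,\kappa_1\rho\sqrt S).\tag{2.7}$$
Note that $S\rho^2$ and $T_0$ do not depend on $S$. For large $S$, Lemma 2 gives:

$(*)$ *If $v\le u$ satisfies the assumptions of Lemma 2 with $\mu=\mu_0$ and $R$ as in (2.7), then the maximum point $z$ is $\rho$-thick.*

### 2.4. Proof of Proposition 1 under (H1) or (H2).

Let $p=19/10$. By (2.2) and (2.3), it suffices to prove
$$\int_\Omega u^p\delta\ge C^{-1}S^{p-11/6}.\tag{2.8}$$
Let $u(z)=S$. By $(*)$ with $v=u$, the point $z$ is $\rho$-thick. If $n\le2$, this gives
$$\int_\Omega u^p\delta\ge C^{-1}S^p\rho^{n+1}\ge C^{-1}S^{p-3/2},$$
and (2.8) follows.

Assume (H2). The columns of $\mu_0^{-1/2}M$, extended smoothly, form a subordinate family. We distinguish two cases.

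*Case 1: $|M(z)|\le S^{-1/12}$.* Put $\mu=2S^{-1/12}$ and $R'=\frac12\kappa_0^{1/2}S^{-11/24}$. For large $S$ we have $|M|\le\mu$ on $\Omega\cap B(z,R')$, and $\mu(SR'^2+R')\le\kappa_0$. By Lemma 2, $\delta(z)\ge R'/2$ and $u\ge S/2$ on a large subset of $B(z,R'/4)$. Hence $\int u^p\delta\ge C^{-1}S^pR'^4$, which is (2.8).

*Case 2: $|M(z)|>S^{-1/12}$.* Some $Y=\pm X_i$ satisfies $|Y(z)|\ge C^{-1}S^{-1/12}$. If $z$ is near $\partial\Omega$, choose the sign so that $Y\cdot\nabla\delta(z)\ge0$. Let $\gamma$ be the integral curve of $Y$ from $z$, on the interval $[0,\varepsilon\sqrt\rho]$.

Near the boundary, $\delta(\gamma(t))\ge\delta(z)-Ct^2$. So for a small fixed $\varepsilon$ and large $S$, Lemma 3 applies to every initial arc of $\gamma$.

Also $|Y(\gamma(t))-Y(z)|\le Ct|Y(z)|$, whence $|\gamma(t)-\gamma(t')|\ge\frac12|Y(z)||t-t'|$. We can therefore select at least $C^{-1}S^{-1/12}\rho^{-1/2}\ge C^{-1}S^{1/6}$ disjoint balls $B(\gamma(t),L\rho)$. On each of them $\delta\ge\rho$. By Lemma 3 and Jensen's inequality, each contributes at least $C^{-1}S^p\rho^4\ge C^{-1}S^{p-2}$ to $\int u^p\delta$. Summing gives (2.8). ∎

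### 2.5. Admissible paths and proof of Proposition 1 under (H3) or (H4).

We need to move a thick point away from the boundary and then spread it over a $k$-dimensional set. The following statement is proved in the appendix.

**Proposition 2.** *Let $K\subset\overline\Omega\setminus\Gamma$ be compact. Let $k\ge0$ be an integer with $\operatorname{rk}\ge k$ on $K$, and let $T_0\in(0,1]$. There are $\delta_1,\sigma>0$ such that, for every $z\in K\cap\Omega$, there is a map $\Psi_z:[0,\sigma]^k\to\Omega$ with the following properties.*

(a) *$\delta(\Psi_z(t))\ge\delta_1$ and $|\Psi_z(t)-\Psi_z(t')|\ge\sigma|t-t'|$.*

(b) *Each $\Psi_z(t)$ is the endpoint of an admissible path in $\Omega$ from $z$, of duration at most $T_0$, along which $\delta\ge\min(\delta(z)/2,\delta_1)$.*

We may assume $n\ge3$. Under (H3) we set $m=0$. In both cases we put
$$k=\max(n-m-3,0),\qquad\nu=m+k\ge n-3.$$

**Step 1: a thick point under (H3).** Fix $(\tilde\lambda,\tilde u)\in\Sigma$ and let $v=u-\tilde u\le u$. For large $S$, $\max v\ge S/2$. By (2.4), $-\Delta v=b\cdot\nabla v$ in $\Omega\setminus\operatorname{Supp}(c)$. So the maximum of $v$ is attained at some $z\in\Omega\cap K$, where $K=\operatorname{Supp}(c)$.

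Since $-\Delta\tilde u\ge0$ and $H(x,\nabla u)\le\mu_0|\nabla v|^2+C$, inequality (2.5) holds with $\mu=\mu_0$. By $(*)$, the point $z$ is $\rho$-thick. We set $Z=\{z\}$.

**Step 2: many thick points under (H4).** Let $u(z_0)=S$. For $y\in\mathbb R^m$ with $|y-\Pi(z_0)|\le1/2$, define
$$v_y=u-S|\Pi-y|^2,\qquad a_y=\max_{\overline\Omega}v_y=v_y(z_y)\ge3S/4.$$
Because $M\nabla\Pi_j=0$, we have $H(x,\nabla u)=H(x,\nabla v_y)$. Hence $v_y$ satisfies (2.5) with $\mu=\mu_0$ and with $A$ independent of $y$. By $(*)$, every $z_y$ is $\rho$-thick.

We claim that there are $\varepsilon_1,C_2>0$ such that
$$|y-y'|>C_2\rho\ \Longrightarrow\ |\Pi(z_y)-\Pi(z_{y'})|>\varepsilon_1\rho.\tag{2.9}$$
Since $\Pi$ is a $C^2$ submersion, we can fix $\varepsilon_1$ so that the following holds for all small $\rho$. For every unit vector $e\in\mathbb R^m$ and every $z\in\overline\Omega$, the set
$$\{x\in B(z,\rho):\ e\cdot(\Pi(x)-\Pi(z))\ge2\varepsilon_1\rho\}\tag{2.10}$$
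fills at least a quarter of $B(z,\rho)$. It therefore meets every large subset of this ball.

Suppose that $y\neq y'$ and $|\Pi(z_y)-\Pi(z_{y'})|\le\varepsilon_1\rho$. The function
$$\ell=a_{y'}+S|\cdot-y'|^2-a_y-S|\cdot-y|^2$$
is affine on $\mathbb R^m$, with gradient $2S(y-y')$. It satisfies
$$\ell\circ\Pi=(a_{y'}-v_{y'})-(a_y-v_y).$$
Thus $\ell(\Pi(z_{y'}))\le0$. Also $\ell\circ\Pi>-1/\mu_0$ on the large set $E_\rho$ that Lemma 2 associates with $v_y$.

Take $x\in E_\rho$ in the set (2.10), with $z=z_y$ and $e=-\nabla\ell/|\nabla\ell|$. Then
$$-1/\mu_0<\ell(\Pi(x))-\ell(\Pi(z_{y'}))\le-2S|y-y'|\,\varepsilon_1\rho.$$
Since $S\rho^2$ is constant, this gives $|y-y'|\le C_2\rho$, and (2.9) is proved.

Let $y$ range over a lattice of mesh $2C_2\rho$. We obtain at least $\kappa_2\rho^{-m}$ thick points whose images under $\Pi$ are $\varepsilon_1\rho$-separated. Here $\kappa_2>0$ does not depend on $S$.

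Let $U_\eta$ be the open $\eta$-neighborhood of the compact null set $\Pi(\Gamma)$. For $\varepsilon_1\rho<\eta$, at most $C|U_{2\eta}|\rho^{-m}$ of these images lie in $U_\eta$. Fix $\eta$ so small that $C|U_{2\eta}|\le\kappa_2/2$. Let $Z$ be the set of the remaining points, and put $K=\{z\in\overline\Omega:\ \Pi(z)\notin U_\eta\}$.

**Step 3: transport.** In both cases we now have a compact set $K\subset\overline\Omega\setminus\Gamma$, independent of $u$, on which $\operatorname{rk}\ge k$. We also have a set $Z\subset K$ of at least $C^{-1}\rho^{-m}$ thick points. Apply Proposition 2 with $T_0$ from (2.7), and consider the points
$$x_{z,t}=\Psi_z(t),\qquad z\in Z,\quad t\in[0,\sigma]^k\cap\rho\mathbb Z^k.$$
There are at least $C^{-1}\rho^{-\nu}$ pairs $(z,t)$. For large $S$ we have $2L\rho\le\delta_1$, so Lemma 3 applies to each pair. With $\chi=\sum_{z,t}\chi_{B(x_{z,t},L\rho)}$, this gives
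$$\int_\Omega u\chi\ge C^{-1}\rho^{n-\nu}S.\tag{2.11}$$

These points are also well spread: for any ball $B$ of radius $s\ge\rho$,
$$\#\{(z,t):\ x_{z,t}\in B\}\le C(s/\rho)^\nu.\tag{2.12}$$
Indeed, under (H4), inequality (1.3) gives $X_i\cdot\nabla\Pi_j=0$ in $\Omega$, so $\Pi(x_{z,t})=\Pi(z)$. By separation, at most $C(s/\rho)^m$ points $z$ occur in (2.12). Under (H3) there is only one $z$. For each $z$, property (a) allows at most $C(s/\rho)^k$ values of $t$.

**Step 4: a potential estimate.** Let $G$ be the Dirichlet Green function of $\Omega$. For $\delta(x')\ge\delta_1/2$ we have $G(x,x')\le C\delta(x)|x-x'|^{2-n}$. Decompose into dyadic shells, with $j\ge0$ and $2^j\rho\le2\operatorname{diam}\Omega$. By (2.12) and $\nu\ge n-3$,
$$\begin{aligned}\int_\Omega G(x,x')\chi(x')\,dx'&\le C\delta(x)\rho^n\sum_{z,t}(\rho+|x-x_{z,t}|)^{2-n}\\&\le C\delta(x)\rho^{n-\nu}\sum_j(2^j\rho)^{\nu+2-n}\le C\delta(x)\rho^{n-\nu-1}.\end{aligned}$$
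Hence $\int u\chi\le C\rho^{n-\nu-1}\|f\|_{1,\delta}$. Comparing with (2.11) and using (2.2), we find
$$S\le C\rho^{-1}\|f\|_{1,\delta}\le C\sqrt S\,\|u\|_{1,\delta}.$$
This proves Proposition 1, with $\beta=2$ in these two cases. Theorem 2 follows. ∎

## 3. Proofs of Theorems 3 and 4.

On $E=\{u\in C^1(\overline\Omega):\ u=0\text{ on }\partial\Omega\}$, define
$$\mathcal T_\lambda u=(-\Delta)^{-1}\big(H(x,\nabla u)+\lambda cu^++h\big).$$
This map is completely continuous in $(\lambda,u)$ and takes nonnegative values. Its fixed points are the nonnegative solutions of $(P_\lambda)$.

We use the classical Nagumo estimate [20, Lemma 5.10], as quoted in [7, Section 2]. It says that functions in $W^{2,r}\cap H^1_0$ which are uniformly bounded and satisfy $|\Delta u|\le C|\nabla u|^2+g$, with $g\in L^r$ fixed, are bounded in $W^{2,r}$. In particular, they are bounded in $E$.

*Proof of Theorem 3.* **Step 1: the continuum.** Let $h\not\equiv0$. If $u=s\mathcal T_0u$ with $s\in[0,1]$, then $-\Delta u\le H(x,\nabla u)+h$. By (2.4) and the maximum principle, $0\le u\le u_0$. Hence $I-\mathcal T_0$ has Leray–Schauder degree $1$ on large balls. By the same comparison, $u_0$ is its only zero.

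The continuation principle [12] shows that the component of $(0,u_0)$ is unbounded in $[0,\infty)\times E$. By (2.1), $\lambda<\gamma_1$ on $\Sigma$, so the component is unbounded in $L^\infty$. By Theorem 2, $\lambda_j\to\lambda_*$ along every sequence in $\Sigma$ with $\|u_j\|_\infty\to\infty$.

The projection of the component on the $\lambda$-axis is thus an interval containing $[0,\lambda_*)$. It is not reduced to $\{0\}$, by uniqueness for $(P_0)$. Set
$$\bar\lambda=\sup\{\lambda:\ (\lambda,u)\in\Sigma\text{ for some }u\}.$$
Together with Theorem 1(ii), this proves the assertions for $\lambda<\lambda_*$ and for $\lambda>\bar\lambda$.

**Step 2: the degree beyond $\lambda_*$.** Let $\lambda_*<\lambda<\gamma_1$, now allowing $h\equiv0$. First increase the parameter from $\lambda$ to $\gamma_1+1$. Then replace $h$ by $h+t$, $0\le t\le1$. The fixed points remain bounded, by Theorem 2 in the first stage and by (2.1) in the second. At the end there are none, by (2.1). Hence $I-\mathcal T_\lambda$ has degree $0$ on large balls.

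**Step 3: two solutions.** Let $h\not\equiv0$ and $\lambda_*<\lambda<\bar\lambda$. Choose $(\lambda',\bar u)\in\Sigma$ with $\lambda'>\lambda$, and let
$$\mathcal O=\{u\in E:\ \|u\|_E<R_1,\ \inf_\Omega(\bar u-u)/\delta>0\}.$$
This set is open and contains $0$. Suppose $u\in\overline{\mathcal O}$ and $u=s\mathcal T_\lambda u$ with $s\in[0,1]$. Then $0\le u\le\bar u$, so $\|u\|_E<R_1$ if $R_1$ is large. Moreover, (2.4) gives a bounded $b$ such that
$$-\Delta(\bar u-u)-b\cdot\nabla(\bar u-u)\ge(\lambda'-\lambda)c\bar u\gneq0.$$
By Hopf's lemma, $u\in\mathcal O$. Thus the degree on $\mathcal O$ is $1$. By Step 2, there is one solution in $\mathcal O$ and another outside it.

**Step 4: small data.** Fix $\lambda\in[0,\gamma_1)$. The operators $(-\Delta-s\lambda c)^{-1}:L^r\to E$ are uniformly bounded for $s\in[0,1]$. So $u=s\mathcal T_\lambda u$ implies
$$\|u\|_E\le C(\|u\|_E^2+\|h\|_r).$$
For small $\|h\|_r$, the degree is therefore $1$ on a fixed small ball, and $(P_\lambda)$ is solvable. This completes the proof of (i).

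If $h\equiv0$ and $\lambda_*<\lambda<\gamma_1$, Step 2 gives a solution outside this ball, and it is positive. The nonexistence statements in (ii) follow from Theorem 1(ii) and (2.1). ∎

*Proof of Theorem 4.* We begin with an observation. For $w\in\mathcal W_\lambda$, choose the lower semicontinuous representative, so that $w(x)=\operatorname{ess\,liminf}_{x'\to x}w(x')$. By (1.3), $X_i\cdot\nabla w=0$ a.e. In a flow box for $X_i$, the function $w$ is then a.e. independent of the flow variable. By the preceding formula, this holds everywhere. So $w$ is constant along admissible paths in $\Omega$.

(i) Let $\Pi$ be the orthogonal projection on $\ker M_0\simeq\mathbb R^m$. Take for the $X_i$ small multiples of a basis of the range of $M_0$. Then $M\nabla\Pi_j=0$ and $\operatorname{rk}=n-m$. Every point of $\Gamma$ is a critical point of $\Pi|_{\partial\Omega}$, so $|\Pi(\Gamma)|=0$ by Sard's theorem. This proves (H4).

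For large $R$, the function $\psi=R^2-|\Pi|^2$ is positive on $\overline\Omega$, with $M\nabla\psi=0$ and $-\Delta\psi=2m$. Hence $\lambda_*>0$. If $h$ is bounded, a large multiple of $\psi$ is a supersolution of $(P_0)$. By comparison, it bounds all solutions of $u=s\mathcal T_0u$. Thus $(P_0)$ is solvable.

Let $\Omega$ be convex and $c\equiv1$. The fibers of $\Pi$ in $\Omega$ are connected. By the observation above, the elements of $\mathcal W_\lambda$ are exactly the functions $\omega\circ\Pi$ with $\omega\gneq0$ and $-\Delta\omega\ge\lambda\omega$ in $\Pi(\Omega)$. Such an $\omega$ exists if and only if $\lambda$ does not exceed the first Dirichlet eigenvalue of $\Pi(\Omega)$.

(ii) By the Chow–Rashevskii theorem and the observation above, every $w\in\mathcal W_\lambda$ is constant. Since $c\not\equiv0$, this forces $\lambda=0$. If the step is at most two, then $\Gamma=\emptyset$. If $c$ vanishes near $\partial\Omega$, then $\Gamma\cap\operatorname{Supp}(c)=\emptyset$. ∎

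## Appendix: Proof of Proposition 2

The use of commutator loops to leave the boundary is familiar from the study of domains in groups of step two; see [14]. Step 4 is Krener's argument [11]. Near $\partial\Omega$ we regard $\delta$ as the signed distance, which is of class $C^2$.

**Step 1.** The function $\operatorname{rk}$ is lower semicontinuous and $K\cap\Gamma=\emptyset$. So there are a compact neighborhood $K'$ of $K$ in $\mathbb R^n$ and constants $\alpha,d_0>0$ such that $\operatorname{rk}\ge k$ near $K'$ and
$$\max_i|X_i\cdot\nabla\delta|+\max_{i,j}|[X_i,X_j]\cdot\nabla\delta|\ge2\alpha\quad\text{on }K'\cap\{0<\delta<d_0\}.\tag{A.1}$$
After decreasing $T_0$, we may assume that admissible paths from $K$ of duration at most $T_0$ remain in $K'$.

**Step 2.** We claim that there are $\varepsilon,\varepsilon'>0$ such that, if $d_0$ is small, the following holds. From any $x\in K'$ with $0<\eta:=\delta(x)<d_0$ there starts an admissible path of duration at most $4\varepsilon\sqrt\eta$. Along this path $\delta\ge\eta/2$, and at its endpoint $\delta\ge(1+\varepsilon')\eta$.

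Put $t=\varepsilon\sqrt\eta$. Suppose first that $|X_i\cdot\nabla\delta(x)|\ge\sqrt\eta$ for some $i$. Follow $\pm X_i$ for time $t$, choosing the sign that increases $\delta$. The derivative of $\delta$ along the path is at least $\sqrt\eta-Ct$, which is at least $\sqrt\eta/2$ for small $\varepsilon$. So $\delta$ increases by at least $\varepsilon\eta/2$.

Otherwise $|X_i\cdot\nabla\delta(x)|<\sqrt\eta\le\alpha$ for all $i$. By (A.1), there are $i,j$ with $[X_i,X_j]\cdot\nabla\delta(x)\ge\alpha$. Follow $X_i$, $X_j$, $-X_i$, $-X_j$ in turn, each for time $t$. Along this path, for small $\varepsilon$,
$$|\delta-\eta|\le4t\sqrt\eta+Ct^2\le\eta/2.$$
The endpoint is $x+t^2[X_i,X_j](x)+O(t^3)$. There, for small $d_0$,
$$\delta\ge\eta+\alpha t^2-Ct^3\ge(1+\alpha\varepsilon^2/2)\eta.$$
This proves the claim.

**Step 3.** Let $d<d_0$ and $z\in K\cap\Omega$. Starting from $z$, repeat Step 2 as long as $\delta<d$. The successive values of $\eta$ are below $d$ and increase at least geometrically. The total duration is therefore at most $C\sqrt d$.

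Fix $d$ with $C\sqrt d\le T_0/2$. By induction, the path stays in $K'$. It satisfies $\delta\ge\delta(z)/2$ and ends at a point $\hat z$ of the compact set $K_d=K'\cap\{x\in\Omega:\ \delta(x)\ge d\}$. If $k=0$, we take $\Psi_z=\hat z$ and $\delta_1=d/2$, and the proof is complete.

**Step 4.** Let $k\ge1$. Fix $\tau>0$ with $k\tau\le T_0/2$ and $k\tau\max_i\|X_i\|_\infty\le d/2$. Let $x\in K_d$. We claim that, for each $l\le k$, there are indices $i_1,\dots,i_l$ such that
$$F_l(t,x)=e^{t_lX_{i_l}}\circ\dots\circ e^{t_1X_{i_1}}(x)$$
has rank $l$ with respect to $t$ at some point of $(-\tau,\tau)^l$ whose image lies in the open set $\{\operatorname{rk}\ge k\}$.

This is trivial for $l=0$. Suppose that it holds for some $l<k$. Near that point, the image of $F_l(\cdot,x)$ is a submanifold of dimension $l$. If every $X_i$ were tangent to it everywhere, so would be all brackets, contradicting $\operatorname{rk}\ge k$. Hence some $X_{i_{l+1}}$ is not tangent to it at a point $F_l(t,x)$. Then $F_{l+1}(\cdot,x)$ has rank $l+1$ at $(t,0)$, and the claim follows.

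The rank condition is open in $(t,x)$, and $K_d$ is compact. So there is $\sigma>0$ with the following property. For every $x\in K_d$, there are indices $i_1,\dots,i_k$ and a cube $t^0+[0,\sigma]^k\subset(-\tau,\tau)^k$ on which
$$|F_k(t,x)-F_k(t',x)|\ge\sigma|t-t'|.$$
Set $\Psi_z(t)=F_k(t^0+t,\hat z)$ and $\delta_1=d/2$. By the choice of $\tau$, the additional arcs have total duration at most $T_0/2$ and remain in $\{\delta\ge\delta_1\}$. Properties (a) and (b) follow. ∎

## REFERENCES

[1] D. Arcoya, C. De Coster, L. Jeanjean, K. Tanaka, Continuum of solutions for an elliptic problem with critical growth in the gradient, *J. Funct. Anal.* 268 (2015), 2298–2335.

[2] H. Berestycki, F. Hamel, N. Nadirashvili, Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena, *Comm. Math. Phys.* 253 (2005), 451–480.

[3] H. Berestycki, L. Nirenberg, S.R.S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, *Comm. Pure Appl. Math.* 47 (1994), 47–92.

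[4] H. Brezis, X. Cabré, Some simple nonlinear PDE's without solutions, *Boll. Unione Mat. Ital.* (8) 1-B (1998), 223–262.

[5] X. Cabré, Nondivergent elliptic equations on manifolds with nonnegative curvature, *Comm. Pure Appl. Math.* 50 (1997), 623–665.

[6] C. De Coster, A.J. Fernández, L. Jeanjean, A priori bounds and multiplicity of solutions for an indefinite elliptic problem with critical growth in the gradient, *J. Math. Pures Appl.* 132 (2019), 308–333.

[7] C. De Coster, L. Jeanjean, Multiplicity results in the non-coercive case for an elliptic problem with critical growth in the gradient, *J. Differential Equations* 262 (2017), 5231–5270.

[8] M. Fila, Ph. Souplet, F. Weissler, Linear and nonlinear heat equations in $L^q_\delta$ spaces and universal bounds for global solutions, *Math. Ann.* 320 (2001), 87–113.

[9] D. Gilbarg, N.S. Trudinger, *Elliptic partial differential equations of second order*, Springer, 2001.

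[10] L. Jeanjean, B. Sirakov, Existence and multiplicity for elliptic problems with quadratic growth in the gradient, *Comm. Partial Differential Equations* 38 (2013), 244–264.

[11] A.J. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems, *SIAM J. Control* 12 (1974), 43–52.

[12] J. Leray, J. Schauder, Topologie et équations fonctionnelles, *Ann. Sci. École Norm. Sup.* 51 (1934), 45–78.

[13] P.-L. Lions, Bifurcation and optimal stochastic control, *Nonlinear Anal.* 7 (1983), 177–207.

[14] R. Monti, D. Morbidelli, Regular domains in homogeneous groups, *Trans. Amer. Math. Soc.* 357 (2005), 2975–3011.

[15] G. Nornberg, B. Sirakov, A priori bounds and multiplicity for fully nonlinear equations with quadratic growth in the gradient, *J. Funct. Anal.* 276 (2019), 1806–1852.

[16] F. Rendón, M. Soares, Multiplicity and bifurcation results for a class of quasilinear elliptic problems with quadratic growth on the gradient, arXiv:2207.10831.

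[17] O. Savin, Small perturbation solutions for elliptic equations, *Comm. Partial Differential Equations* 32 (2007), 557–578.

[18] B. Sirakov, Uniform bounds via regularity estimates for elliptic PDE with critical growth in the gradient, arXiv:1509.04495.

[19] Ph. Souplet, A priori estimates and bifurcation of solutions for a noncoercive elliptic equation with critical growth in the gradient, arXiv:1411.0884; *Nonlinear Anal.* 121 (2015), 412–423.

[20] G.M. Troianiello, *Elliptic differential equations and obstacle problems*, Plenum Press, 1987.
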